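# Lattice resonances and the width of homoclinic snaking in the discrete Swift-Hohenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pinning region of the finite-difference cubic-quintic Swift-Hohenberg equation at strong and intermediate coupling, $0<h<2$ with $h\ne1,\sqrt2,\sqrt3$, when the cubic coefficient $b_3$ is small. Its width depends on the arithmetic of the mesh size $h$. If $h=2\sin(\pi l/2q)$ with $l,q$ coprime, the width is asymptotic to an explicit positive constant times $b_3^{2\lfloor q/2\rfloor}$. For almost every $h$ it is at most $\exp(-b_3^{-1/2+o(1)})$, and this rate is attained along a sequence $b_3\to0$. The exponential law of the continuous equation therefore fails on almost every mesh, however fine. We also construct unbounded curves of localized solutions and prove that near the resonances they cross the pinning region infinitely often. No hypothesis on fronts and no numerical computation is used.

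## I. INTRODUCTION

Localized patterns in bistable media often lie on a bifurcation curve that oscillates indefinitely while the pattern widens. This is homoclinic snaking [1]. It takes place in the pinning region, the parameter interval in which a front between the pattern and the uniform state can be stationary [2]. The standard example is the cubic-quintic Swift-Hohenberg equation [3]. Beck *et al.* [4] deduced snaking from hypotheses on the fronts, and van den Berg, Duchesne, and Lessard [5] verified such hypotheses in examples with computer assistance. Near onset, beyond-all-order asymptotics gives a pinning width of size $e^{-c/b_3}$, up to a power of $b_3$ [6,7].

A lattice can also pin a front between two uniform states [8], and the predicted width at strong coupling is again exponentially small [9]. Bramburger and Sandstede [10] developed a rigorous theory of lattice snaking for hyperbolic background states and verified its hypotheses near the uncoupled limit. Stability is treated in [11].

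Both mechanisms act in the discrete Swift-Hohenberg equation. Kusdiantara and Susanto [12] approximated its pinning region formally for $h\gg1$ and computed it numerically elsewhere. They found multiple Maxwell points and irregular boundaries for $1\le h<2$, and concluded that the equation resembles the continuous one for $h<1$. For $h<2$ the patterns need not be periodic or hyperbolic, so [10] does not apply. We know of no formula for the width, and no proof of snaking, for general $h$ in this range.

Here we obtain the width for small $b_3$, and prove snaking near the resonances between pattern and lattice. The width is algebraic on a dense set of $h$ (Theorem 2). For almost every $h$ it obeys a stretched exponential bound with sharp exponent $1/2$ (Theorem 3). In particular, the resemblance found in [12] for $h<1$ does not persist as $b_3\to0$.

Several ideas come from other problems. Resonant terms in amplitude equations are familiar from periodically forced patterns [13]. The exponent $1/2$ is known for the splitting of separatrices with two fast frequencies [14]. The closest work of that kind, by Fontich, Simó, and Vieiro [15], concerns a particular small forcing of a Hamiltonian-Hopf normal form. Our problem has no independent forcing parameter. We use instead Neishtadt's averaging [16], in the form due to Gelfreich and Vieiro [17], and pass from one Taylor coefficient to many parameter values by potential theory, in the spirit of Pérez-Marco [18].

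Section II rewrites the equation as a symplectic map, and Sec. III describes the extended patterns. Fronts and localized solutions are constructed in Sec. IV. The width is obtained in Sec. V, and Sec. VI concludes. Two appendices contain the expansion of the fronts and the averaging estimate.

## II. GOVERNING EQUATION AND AMPLITUDE EQUATION

We study time-independent solutions of

$$
\frac{du_n}{dt}=ru_n-\left(1+h^{-2}\Delta_2\right)^2u_n+b_3u_n^3-b_5u_n^5,\qquad n\in\mathbb Z, \tag{1}
$$

where $\Delta_2u_n=u_{n+1}-2u_n+u_{n-1}$ and $b_3,b_5>0$. Write

$$
h=2\sin\frac\theta2,\quad b=\frac{b_3}{\sqrt{b_5}},\quad \epsilon=b\tan\frac\theta2,\quad r=-b^2\mu,\quad u=\sqrt{\frac{b_3}{b_5}}\,v .
$$

Here $\theta\in(0,\pi)$ is the critical wave number per site. The steady equation becomes

$$
\mathcal D^2v=\epsilon^2g(v),\qquad (\mathcal Dv)_n=\frac{v_{n+1}+v_{n-1}-2v_n\cos\theta}{2\sin\theta}, \tag{2}
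$$

with $g(v)=G'(v)=-\mu v+v^3-v^5$ and $G(0)=0$.

Throughout, $\theta$ lies in an arbitrary compact set $I\subset(0,\pi)\setminus\{\pi/3,\pi/2,2\pi/3\}$ and $\epsilon$ is small. The excluded angles correspond to $h=1,\sqrt2,\sqrt3$. The letters $c,C$ denote positive constants that may depend on $I$.

### A. Spatial map

Let $(\mathcal Ev)_n=v_n-i(v_{n+1}-v_{n-1})/(2\sin\theta)$. Every real sequence satisfies

$$
(\mathcal Ev+i\mathcal Dv)_{n+1}=e^{i\theta}(\mathcal Ev-i\mathcal Dv)_n .
$$

Apply this to $v$ and to $\mathcal Dv/\epsilon$, and put $z=(a,p)=(\mathcal Ev,-i\epsilon^{-1}\mathcal E\mathcal Dv)$. Then (2) is equivalent to

$$
z_{n+1}=F(z_n),\qquad F=S_{\epsilon/2}R_\theta S_{\epsilon/2},\qquad v_n=\operatorname{Re}a_n,
$$

where $R_\theta z=e^{i\theta}z$ and

$$
S_t(a,p)=\big(a+2it\operatorname{Im}p,\ p-2t\,g(\operatorname{Re}a)\big).
$$

The maps $S_t$ form the flow of the Hamiltonian $(\operatorname{Im}p)^2+2G(\operatorname{Re}a)$, whose vector field we call $Y$. The rotations are generated by $J=\operatorname{Im}(\bar ap)$. Hence $F$ is a polynomial exact symplectic map of $\mathbb C^2=\mathbb R^4$.

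The solution $v$ is even in $n$ if $a_0$ is real and $p_0$ is imaginary. It is odd if $a_0$ is imaginary and $p_0$ is real.

### B. Amplitude equation

The field $R_{-\chi}YR_\chi$ contains only the harmonics $0,\pm2,\pm4,\pm6$ in $\chi$. Its mean $\bar Y$ has the Hamiltonian

$$
H=\tfrac12|p|^2-U(|a|),\qquad U(\varrho)=\tfrac\mu2\varrho^2-\tfrac3{16}\varrho^4+\tfrac5{48}\varrho^6 .
$$

Its flow $\phi^X$ commutes with rotations and conserves $J$. At the Maxwell point $\mu_0$ it has the front $\gamma=(\rho,\rho')$, where

$$
\rho(X)^2=\frac{s}{1+e^{-2\kappa X}},\qquad s=\frac9{10},\qquad \kappa^2=\mu_0=\frac{27}{160}. \tag{3}
$$

We write $\mathcal C_X=\{e^{i\psi}\gamma(X):\psi\in\mathbb R\}$ for $-\infty\le X\le\infty$.

For $\theta\in I$, the partial sums of $e^{ikn\theta}$, $k=2,4,6$, are bounded. First-order averaging therefore gives

$$
F^M=R_{M\theta}\,\phi^{M\epsilon}+O(\epsilon),\qquad 0\le M\epsilon\le2. \tag{4}
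$$

This holds on a fixed complex neighborhood of $\bigcup_X\mathcal C_X\times\{\mu_0\}$, and hence with any fixed number of derivatives in $(z,\mu)$.

Below, $\Phi=F^M$, where $M$ is any integer with $T=M\epsilon\in[1,2]$ and $|\sin M\theta|\ge c$. The estimates are uniform in this choice.

## III. PERIODIC AND QUASI-PERIODIC SOLUTIONS

In polar coordinates $a=\varrho e^{i\varphi}$,

$$
H=\tfrac12p_\varrho^2+\frac{J^2}{2\varrho^2}-U(\varrho),\qquad \varphi'=\frac J{\varrho^2}.
$$

At $\mu_0$ we have $U''(\sqrt s)=4\kappa^2>0$. The radial motion thus has a saddle $\varrho_*(J,\mu)$ near $\sqrt s$. These saddles form a normally hyperbolic cylinder of wave trains, on which $R_{M\theta}\phi^T$ is the twist map

$$
(\varphi,J)\mapsto(\varphi+M\theta+TJ/\varrho_*^2,\ J).
$$

Tangential growth on the cylinder is subexponential. By the persistence theorem for normally hyperbolic manifolds [19], the cylinder, its local stable and unstable manifolds, and their fibrations persist for $\Phi$. For any fixed $k$ they are locally invariant and $o(1)$-close in $C^k$ to the unperturbed ones as $\epsilon\to0$.

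Straightening them gives coordinates $(\xi,\eta,w)$ on a fixed neighborhood $\mathcal U$ of $\mathcal C_\infty\times\{\mu_0\}$. We keep the names $w=(\varphi,J,\mu)$, the new $J$ differing from the old one by $o(1)$. In these coordinates

$$
\Phi(\xi,\eta,w)=\big(\Lambda_u\xi,\ \Lambda_s\eta,\ f(w)+\xi\eta\,f_1\big). \tag{5}
$$

The functions $\Lambda_u,\Lambda_s,f_1$ are bounded in $C^1$, and $\Lambda_u\ge\Lambda$, $0<\Lambda_s\le\Lambda^{-1}$ for a constant $\Lambda>1$. Giving $J$ and $\mu$ a large weight in the metric, we may assume that $f$ has Lipschitz constant at most $\Lambda^{1/2}$.

We need orbits to stay on the cylinder for all time. Moser's theorem [20] states that a sufficiently $C^k$-small perturbation of an integrable twist map of an annulus, with $k$ large, has an invariant circle around the annulus, provided every closed curve near a circle $J=\mathrm{const}$ meets its image.

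This proviso holds for $f$ at fixed $\mu$. A curve and its image have the same action, because $\Phi$ is exact. If they were disjoint, they would bound a region of zero symplectic area, whereas the symplectic form is nondegenerate on the cylinder.

Thus, for any small $\delta'>0$ and all small enough $\epsilon$, there are invariant circles in both annuli $\delta'<\pm J<2\delta'$. Consequently,

$$
J(w)=o(1)\quad\Longrightarrow\quad \sup_{k\ge0}|J(f^k(w))|=o(1). \tag{6}
$$

## IV. LOCALIZED SOLUTIONS

Fix a small $\delta>0$. A *front* is a solution of (2), with $|\mu-\mu_0|\le\delta$, whose envelope follows (3):

$$
\operatorname{dist}(z_n,\mathcal C_{X_0+n\epsilon})\le\delta\quad\text{for some }X_0\text{ and all }n\in\mathbb Z .
$$

The *pinning region* is the set of $r$ for which a front exists. The proof below shows that it is independent of $\delta$ once $\epsilon$ is small.

**Theorem 1.** *For $\theta\in I$ and small $b$, the pinning region is a nonempty compact interval $[r_-,r_+]$, with $r_\pm=-(27/160+o(1))b^2$. There are two continuous curves $(r(t),u(t))\in\mathbb R\times\ell^2$, $t\ge0$, of steady solutions, one even and one odd, along which*

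$$
\|u(t)\|_{\ell^2}\to\infty,\qquad \operatorname{dist}\big(r(t),[r_-,r_+]\big)\to0\qquad(t\to\infty).
$$

The next two subsections prove this theorem.

### A. Pinning region

The unstable multipliers of $F$ at the origin are $\lambda,\bar\lambda$, where $\lambda=e^{i\theta+\epsilon\kappa_1}$ and $\kappa_1=\sqrt\mu+O(\epsilon)$. They have equal modulus and so are nonresonant. The unstable manifold therefore has a unique real-analytic parametrization $P$ with $F(P(\zeta))=P(\lambda\zeta)$ and $\partial_\zeta a(P(\zeta))|_{\zeta=0}=1$ [21]. Put

$$
Z_\mu(X,\psi)=P\big(\sqrt s\,e^{\kappa_1X+i\psi}\big),\qquad F(Z_\mu(X,\psi))=Z_\mu(X+\epsilon,\psi+\theta).
$$

The same $P$ serves for $\Phi$, whose multipliers are uniformly separated because $|\sin M\theta|\ge c$. Such a parametrization depends analytically on the map [21]. On compact sets, $Z_\mu$ is thus a Lipschitz function of $\Phi$ in the supremum norm on a complex neighborhood. By (4), it is $O(\epsilon)$-close, with derivatives, to $e^{i\psi}\gamma_\mu(X)$, where $\gamma_\mu$ is the real unstable orbit of $\bar Y$ that continues $\gamma$.

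Choose $X_*$ so that $\mathcal C_X$ lies well inside $\mathcal U$ for $X\ge X_*-1$, and let $X\in[X_*,X_*+3]$. The orbit $\gamma_\mu$ has $J=H=0$. The stable manifold of the saddle with $J=0$ is locally the regular level set

$$
H=-U(\varrho_*)=-\tfrac s2(\mu-\mu_0)+O\big((\mu-\mu_0)^2\big). \tag{7}
$$

So $\gamma_\mu(X)$ crosses this manifold with nonzero speed as $\mu$ passes $\mu_0$. By the implicit function theorem there is a continuous function $m=\mu_0+o(1)$ such that, for $|\mu-\mu_0|\le\delta$,

$$
\xi(Z_\mu(X,\psi))=0\iff\mu=m(X,\psi),\qquad |\partial_\mu\xi(Z_\mu)|\ge c. \tag{8}
$$

If $\mu=m(X,\psi)$, then (5) and (6) show that the orbit of $Z_\mu(X,\psi)$ is a front. Conversely, a front stays near the origin for negative $n$, so it lies on the unstable manifold and passes through a point $Z_\mu(X,\psi)$ with $X$ in the above range. It then stays in $\mathcal U$, which forces $\xi=0$.

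A shift of a front is a front, and so is its negative. Hence $m$ extends to all $X$, with

$$
m(X+\epsilon,\psi+\theta)=m(X,\psi+\pi)=m(X,\psi). \tag{9}
$$

It is a continuous function on a torus, and the pinning region is the range of $-b^2m$. The width is

$$
W=r_+-r_-=b^2\operatorname{osc}m,\qquad \operatorname{osc}=\max-\min .
$$

We shall compare $m$ with approximate fronts. Suppose that $z_0,\dots,z_K\in\mathcal U$ satisfy $|z_0-Z_\mu(X,\psi)|\le d$ and $|z_{k+1}-\Phi(z_k)|\le d$, with $X,\mu$ as in (8). Then (5) gives $|\xi_{k+1}|\ge\Lambda|\xi_k|-Cd$. Since $\xi_K$ is bounded, (8) yields

$$
|\mu-m(X,\psi)|\le C\,(d+\Lambda^{-K}). \tag{10}
$$

### B. Bifurcation curves

For large $L$ we solve the equation $p_\varrho(Z_\mu(L,\psi))=0$ for $\mu$. Write $L=X+KT$ with $X\in(X_*,X_*+3)$, and let

$$
z_k=\Phi^k\big(Z_\mu(X,\psi-KM\theta)\big),\qquad z_K=Z_\mu(L,\psi).
$$

Fix a small $\delta_1$, and consider those $\mu$ for which $z_0,\dots,z_K$ lie in $\mathcal U\cap\{|\xi|\le\delta_1\}$. For them $|\xi_k\eta_k|\le C\Lambda^{-K}$, so (5) gives

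$$
|w_k-f^k(w_0)|\le C\Lambda^{-K/2}.
$$

By (6), $J$ stays small. The orbit can therefore leave the set only through $|\xi|=\delta_1$.

Let $\omega_k=(|\partial_\mu\eta_k|+|\partial_\mu w_k|)/|\partial_\mu\xi_k|$. Then $\omega_0\le C$ by (8). As long as $\delta_1(1+\omega_k)$ is small, differentiating (5) gives

$$
\omega_{k+1}\le\Lambda^{-1/4}\omega_k+C\Lambda^{-k}(1+\omega_k).
$$

For small $\delta_1$, induction shows that $\omega_k$ is bounded and decays exponentially. Hence $\xi_K$ is monotone in $\mu$ on each interval of admissible values, and runs between $-\delta_1$ and $\delta_1$. There is only one such interval, since each contains $m(L,\psi)$.

Near the cylinder, the surface $p_\varrho=0$ is a graph $\xi=O(|\eta|)+o(1)$ over $(\eta,w)$, with bounded slope. The curve $\mu\mapsto z_K$ meets it exactly once, transversally. By uniqueness the solution $\mu(L,\psi)$ does not depend on the choice of $K$. It solves an analytic equation nondegenerately, so it is real analytic. By (10),

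$$
\mu(L,\psi)=m(L,\psi)+O(e^{-cL}). \tag{11}
$$

By (4) and the smallness of $J$, each step $z_k\mapsto z_{k+1}$ increases $\arg a$ by $M\theta+o(1)$. Adding these increments defines a real-analytic lift $\Theta(L,\psi)$ of $\arg a(z_K)$, with

$$
|\Theta(L,\psi)-\psi|\le\iota L\quad(L\ge L_0),\qquad \iota\to0\ \text{ as }\epsilon\to0. \tag{12}
$$

Here $L_0$ may depend on $\epsilon$. The solution centered at $z_K$ is even if $\Theta=0$ and odd if $\Theta=\pi/2$.

Each of these two level sets is a locally finite graph, because $\Theta$ is analytic. By (12), in each strip $L_0\le L\le L_1$ it is bounded and separates $\psi\to-\infty$ from $\psi\to+\infty$. It therefore contains a path across the strip. König's lemma gives a path on which $L\to\infty$.

The corresponding solutions decay exponentially, locally uniformly along the path, and have $|a_n|$ near $\sqrt s$ on about $2L/\epsilon$ sites. Together with (11), this proves Theorem 1. ∎

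We say that the two curves *snake across the pinning region* if $W>0$ and both satisfy

$$
\limsup_{t\to\infty}r(t)\ge r_+-o(W),\qquad \liminf_{t\to\infty}r(t)\le r_-+o(W),
$$

where $o(W)$ refers to $b\to0$. They then cross all but a vanishing fraction of the region infinitely often.

## V. ANALYTICAL APPROXIMATION OF THE WIDTH

### A. Rational wave numbers

Let $\theta_0=\pi l/q\in(0,\pi)$, with $l,q$ coprime and $q\ge4$. Put

$$
j=\lfloor q/2\rfloor,\qquad \ell_k=\frac{(\cos k\theta_0-\cos\theta_0)^2}{\sin^2\theta_0}.
$$

For odd $k$, $\ell_k$ vanishes exactly when $k\equiv\pm1\pmod{2q}$. Writing $[x^k]$ for the coefficient of $x^k$, define $y(x)=\sum_{k=0}^{j-1}y_kx^k$ and two constants by

$$
y_0=1,\quad y_k=\frac{[x^{k-1}]\,y^5}{\ell_{4k+1}},\qquad B_4=[x^{j-1}]\,y^4,\quad B_5=[x^{j-1}]\,y^5 . \tag{13}
$$

For a detuning $\nu\in\mathbb R$, put $\tau=q\nu/\kappa$ and

$$
Q=\Big(\frac9{40}\Big)^{q-1}\frac{|\Gamma(q+i\tau)\Gamma(1-i\tau)|}{\Gamma(q)}\times
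\begin{cases}
2B_5/q,& q\text{ odd},\\[2pt]
\left|\tfrac9{10}\left(1+i\tau/q\right)B_5-B_4\right|,& q\text{ even}.
\end{cases} \tag{14}
$$

**Theorem 2.** *Fix $\theta_0$ and let $\theta=\theta_0+\nu\epsilon$. Then $Q>0$ and, locally uniformly in $\nu$,*

$$
W=b^2\epsilon^{2j-2}\,\big[Q+O(\epsilon)\big]. \tag{15}
$$

*For $\nu\neq0$ the curves of Theorem 1 snake across the pinning region. If instead $\theta$ is fixed and $\theta/\pi$ is irrational, then $W=O(b^N)$ for every $N$.*

For example, the mesh $h=2\sin(\pi/12)\approx0.5176$ of [12] has $q=6$, $\ell_5=12$, and $\ell_9=3$. Then $B_5=110/144$ and $B_4=86/144$, so

$$
W\sim\frac{13}{144}\Big(\frac9{40}\Big)^5\tan^4\!\Big(\frac\pi{12}\Big)\,b^6 .
$$

*Proof.* We first bound $Q$ from below. As in the semistandard map [22], the recursion has no cancellations. All $y_k$ are positive, and $y_k\ge y_{k-1}\sin^2\theta_0/4$. Hence $B_5\ge y_{j-1}\ge e^{-Cq}$.

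Comparing coefficients in $(y^5)'=\frac54y\,(y^4)'$ gives $B_5\ge\frac54B_4$, since $j\ge2$. Thus $\frac9{10}B_5-B_4\ge B_5/10$. The Gamma factor in (14) is at least $\pi\tau/\sinh\pi\tau$. Therefore

$$
Q\ge e^{-Cq}, \tag{16}
$$

with $C$ independent of $q$ for $\theta_0\in I$ and bounded $\nu$.

Now fix $q$ and $N$. Appendix A constructs approximate fronts depending continuously on $(X,\psi)$, at parameter values $\tilde\mu(\sigma)$ with $\sigma=\psi-\nu X$. They have the following properties.

1. Whenever $X+n\epsilon\le(\log\epsilon)^2$, the $n$th point is $e^{i(\psi+n\theta)}\gamma(X+n\epsilon)+o(1)$.
2. In that range they satisfy $z_{n+M}=\Phi(z_n)+O(\epsilon^N)$.
3. The oscillation of $\tilde\mu$ is $\epsilon^{2j-2}[Q+O(\epsilon)]$. In the irrational case it is zero.

Near the origin $\Phi$ contracts the distance to the unstable manifold. By properties 1 and 2, the point with $n=0$ is therefore within $O(\epsilon^N)$ of a point $Z_{\tilde\mu}(X',\psi')$, which we choose by nearest-point projection. Estimate (10), with $K$ of order $(\log\epsilon)^2$, gives

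$$
\tilde\mu(\sigma)=m(X',\psi')+O(\epsilon^N).
$$

On the annulus $X_*+\frac12\le X\le X_*+\frac52$, the map $(X,\psi)\mapsto(X',\psi')$ is continuous and $o(1)$-close to the identity. By degree theory its image contains $X_*+1\le X'\le X_*+2$, where $m$ takes all its values. Hence $\operatorname{osc}m=\operatorname{osc}\tilde\mu+O(\epsilon^N)$. This proves both statements about $W$. Snaking is proved in the next subsection.

### B. Snaking near a resonance

The following approximation is uniform in the order $q$ of the resonance.

**Proposition.** *Let $\mathcal N$ be a compact interval not containing $0$. There are $c,C>0$, depending only on $I$ and $\mathcal N$, with the following property. For $\theta_0=\pi l/q\in I$ and $N\ge1$, put $\epsilon_*=c/(qN)$. There is a holomorphic function $\hat m(\sigma,\epsilon,\nu)$ on*

$$
|\operatorname{Im}\sigma|<c,\qquad|\epsilon|<\epsilon_*,\qquad\operatorname{dist}(\nu,\mathcal N)<c,
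$$

*which is $2\pi$-periodic in $\sigma$, is real for real arguments, and satisfies $|\hat m-\mu_0|\le\frac12$. For $0<\epsilon<\epsilon_*$, $\nu\in\mathcal N$, $\theta=\theta_0+\nu\epsilon$, and all real $X,\psi$,*

$$
|m(X,\psi)-\hat m(\psi-\nu X,\epsilon,\nu)|\le Cd,\qquad d=(\epsilon/\epsilon_*)^N. \tag{17}
$$

*Proof.* Appendix B gives a Hamiltonian vector field

$$
\hat Y=\bar Y+i\nu z+O(q\epsilon), \tag{18}
$$

which vanishes at the origin and is holomorphic in the complexified variables and in $(\mu,\epsilon,\nu)$, for $|\epsilon|<\epsilon_*$. For real parameters its time-$T$ map differs from $\Phi=F^M$ by at most $Cd$, whenever $2q$ divides $M$.

Consider first the field $\bar Y+i\nu z$, with Hamiltonian $H+\nu J$. At $\mu_0$ its unstable orbits are $e^{i(\sigma+\nu X)}\gamma(X)$. Since $\nu\ne0$, the circle $\mathcal C_\infty$ is a periodic orbit. In the zero energy level, the section $\varphi=0$ has coordinates $(\varrho,p_\varrho)$, and this orbit is a hyperbolic fixed point of the return map.

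By (7), its continuation in that level has

$$
\nu J=\tfrac s2(\mu-\mu_0)+O\big((\mu-\mu_0)^2\big),
$$

and so does its stable manifold. The unstable orbits of the origin have $J=0$. Each of them therefore crosses this stable manifold with nonzero speed in $\mu$.

The parametrized unstable manifold, the return map, and the local stable manifold depend holomorphically on the Hamiltonian, in a Banach space of bounded holomorphic functions. Apply the implicit function theorem in that space, along the compact set of real $\sigma$ modulo $2\pi$ and $\nu\in\mathcal N$. It gives the value $\mu=\hat m$ at which the unstable orbit labelled $\sigma$ converges to the periodic orbit. The local solutions agree by uniqueness.

The neighborhoods and bounds so obtained depend only on $\mathcal N$. They apply to (18) if $c$ is small, because $q|\epsilon|\le c$. This defines $\hat m$.

For real parameters, choose a multiple $M$ of $2q$ with $T\in[1,2]$ and $|\sin M\theta|=|\sin\nu T|$ bounded below. By the Lipschitz dependence in Sec. IV A, the parametrization $\hat Z$ belonging to $\hat Y$ differs from $Z$ by $O(d)$ for $X_*\le X\le X_*+3$. At $\mu=\hat m(\psi-\nu X)$, the forward orbit of $\hat Z_\mu(X,\psi)$ under $\hat Y$ stays in $\mathcal U$. Estimate (10) with $K\to\infty$ gives (17) on this strip. Both functions in (17) are invariant under $(X,\psi)\mapsto(X+2q\epsilon,\psi+2q\theta)$, so it holds everywhere. ∎

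Along either curve of Theorem 1, $\Theta$ is constant and $L\to\infty$. Once $\iota<|\nu|$, (12) shows that $|\psi-\nu L|\to\infty$. So $\sigma=\psi-\nu L$ takes every value modulo $2\pi$ at arbitrarily large $L$. By (11) and (17),

$$
\limsup_{t\to\infty}r\ge r_+-Cb^2d,\qquad \liminf_{t\to\infty}r\le r_-+Cb^2d. \tag{19}
$$

Taking $N=2j-1$ and using (15) completes the proof of Theorem 2. ∎

### C. Almost every mesh size

**Theorem 3.** *For Lebesgue almost every $h\in(0,2)$, the following hold.*

*(a) For every $\alpha>0$ and all sufficiently small $b$, $\;W\le\exp(-b^{-1/2+\alpha})$.*

*(b) There is a sequence $b\to0$ along which*

$$
W\ge\exp\left[-o\left(\sqrt{|\log b|/b}\right)\right]
$$

*and the curves of Theorem 1 snake across the pinning region.*

*In particular,*

$$
\liminf_{b\to0}\frac{\log\log(1/W)}{\log(1/b)}=\frac12 .
$$

The law $W\approx e^{-c/b}$ of the continuous equation would give the value $1$.

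It suffices to treat almost every $\theta$ in the interior of $I$. We use the Proposition with $\mathcal N=[1,2]$.

*Proof of (a).* For almost every $x=\theta/\pi$ and every $\alpha\in(0,1)$, all fractions satisfy $|x-l/q|\ge cq^{-2-\alpha}$. In this part, constants may depend on $x$ and $\alpha$.

Let $l/q$ be a fraction of least denominator in $[x-2\epsilon/\pi,\,x-\epsilon/\pi]$. Then $\nu\in[1,2]$ and $q\ge c\,\epsilon^{-1/(2+\alpha)}$.

The interval lies between consecutive Farey fractions of order $q-1$. Their denominators $q_1\le q_2$ satisfy $q\le2q_2$ and $1/(q_1q_2)\ge\epsilon/\pi$. The fraction with denominator $q_1$ is within $3/(q_1q_2)$ of $x$, so $q_2\le Cq_1^{1+\alpha}$. Since $q_1\le(\pi/\epsilon)^{1/2}$, we get $q\le C\epsilon^{-(1+\alpha)/2}$. We can therefore choose $N\ge c\,\epsilon^{-(1-\alpha)/2}$ with $\epsilon\le\epsilon_*/2$, so that $d\le2^{-N}$.

The angles $\theta_0$ and $\pi$ generate $(\pi/q)\mathbb Z$. By (9) and (17), shifting $\sigma$ by any multiple of $\pi/q$ changes $\hat m$ by at most $Cd$. Thus $\hat m$ is within $Cd$ of its average over these shifts. That average is bounded in a fixed strip and contains only harmonics divisible by $2q$, so its oscillation is at most $Ce^{-cq}$. Hence

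$$
\operatorname{osc}m\le C\big(e^{-cq}+2^{-N}\big),
$$

which proves (a).

*Proof of (b).* We use a standard minimum-modulus estimate:

> If $D$ is holomorphic in the unit disc, $|D|\le1$, and $|D(\zeta_0)|\ge e^{-E}$ for some $|\zeta_0|\le\frac14$, then $|D|\ge e^{-CE}$ on a subset of $[\frac14,\frac12]$ of measure at least $\frac18$. The constant $C$ is absolute.

Indeed, the inequality $\int_{1/4}^{1/2}k(x)\,dx\le Ck(\zeta_0)$ holds uniformly for all Green functions and Poisson kernels $k$ of the disc. By the Riesz representation it holds for $k=-\log|D|$, and Chebyshev's inequality gives the claim.

For each reduced $\theta_0=\pi l/q\in I$ with $q$ large, take

$$
N=\lceil q\log q\,\log\log q\rceil,\qquad \epsilon_*=\epsilon_*(q)=\frac c{qN}.
$$

First keep $q$ fixed, set $\nu=\frac32$, and let $\epsilon\to0$. Since $N>2j-2$, (15) and (17) show that the Taylor coefficients of $\hat m$ in $\epsilon$ of order below $2j-2$ are independent of $\sigma$. They also show that the coefficient of order $2j-2$ has oscillation exactly $Q$. No uniformity in $q$ of the error in (15) is needed for this.

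Let $\sigma_1,\sigma_2$ be points where that coefficient is largest and smallest, and put

$$
D(\epsilon,\nu)=\hat m(\sigma_1,\epsilon,\nu)-\hat m(\sigma_2,\epsilon,\nu).
$$

Then $|D|\le1$. Cauchy's inequality and (16) give

$$
\max_{|\epsilon|=\epsilon_*/4}|D(\epsilon,\tfrac32)|\ge Q\,(\epsilon_*/4)^{2j-2}\ge e^{-Cq\log q}.
$$

The minimum-modulus estimate in $\epsilon$ gives a real $\epsilon_1\in[\epsilon_*/4,\epsilon_*/2]$ at which the same bound holds with a larger $C$. A second application, in $\nu$, gives $|D(\epsilon_1,\nu)|\ge e^{-Cq\log q}$ on a set of $\nu\in[1,2]$ of measure at least $c$.

Let $E_{l/q}$ be the corresponding set of angles $\theta_0+\nu\epsilon_1$. It occupies at least a fixed fraction of the interval

$$
I_{l/q}=(\theta_0-\pi\epsilon_*,\ \theta_0+\pi\epsilon_*).
$$

The error $d\le2^{-N}$ in (17) is negligible compared with $e^{-Cq\log q}$. Hence, for $\theta\in E_{l/q}$ and $\epsilon=\epsilon_1$,

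$$
W\ge b^2e^{-Cq\log q},\qquad b^2d=o(W). \tag{20}
$$

It remains to show that almost every $\theta$ lies in infinitely many $E_{l/q}$. Khinchin's theorem [23] states that if $q\epsilon_*(q)$ is nonincreasing and $\sum q\epsilon_*(q)=\infty$, then for almost every $x$ the inequality $|x-l/q|<\epsilon_*(q)$ has infinitely many solutions. Both conditions hold, since $q\epsilon_*=c/N$. Reducing a fraction preserves the inequality. So almost every interior point of $I$ lies in infinitely many $I_{l/q}$.

We pass to $E_{l/q}$ by Cassels' density argument [24]. For any $q_0$, a density point of the complement of $\bigcup_{q\ge q_0}E_{l/q}$ cannot lie in infinitely many $I_{l/q}$. That complement therefore meets the interior of $I$ in a null set, as required.

Finally, $b$ is comparable to $(q^2\log q\,\log\log q)^{-1}$ along the resulting sequence. Thus $q\log q=o\big(\sqrt{|\log b|/b}\big)$, and (19) and (20) prove (b). ∎

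## VI. CONCLUSION

Near onset, the pinning width of the discrete Swift-Hohenberg equation with $h<2$ is governed by resonances between the pattern and the lattice. It is algebraic at each rational wave number with $q\ge4$, with the constant (14). For almost every mesh it has a sharp stretched exponential bound of exponent $1/2$. In both cases it exceeds the exponentially small continuum width by an unbounded factor at arbitrarily small $b_3$. A fixed central-difference mesh of either kind cannot reproduce the continuum asymptotics.

The theorems are asymptotic in $b_3$, and do not contradict the computations of [12] at $b_3=2$. They do not address stability, the continuation of the curves back to $r=0$, or the strong resonances $h=1,\sqrt2,\sqrt3$. The lower bound of Theorem 3 is proved along a sequence, and whether a similar bound holds for all small $b$ remains open.

## APPENDIX A: ASYMPTOTIC EXPANSION OF THE FRONTS

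Let $\theta=\theta_0+\nu\epsilon$ and write

$$
v_n=V(X+n\epsilon,\,n\theta_0),\qquad V(X,\chi)=\sum_kV_k(X)e^{ik\chi}.
$$

Here $\chi\in(\pi/q)\mathbb Z$, the index $k$ runs over the odd residues modulo $2q$, and $V_{-k}=\bar V_k$. Equation (2) holds if

$$
\mathcal D_k^2V_k=\epsilon^2[g(V)]_k,\qquad \mathcal D_k=\frac{\cos(k\theta_0-i\epsilon\partial_X)-\cos\theta}{\sin\theta}, \tag{A1}
$$

where $[\,\cdot\,]_k$ is the $k$th Fourier coefficient. We solve (A1) in formal power series in $\epsilon$.

For $k\ne\pm1$, $\mathcal D_k^2=\ell_k+O(\epsilon)$ is invertible. Iteration expresses these modes as differential polynomials in $A=2V_1$ and $\bar A$ at each order. Since $\mathcal D_1^2=-\epsilon^2(\partial_X-i\nu)^2+O(\epsilon^3)$, the remaining equation, divided by $-\epsilon^2/2$, begins with

$$
(\partial_X-i\nu)^2A=\nabla U(|A|)+O(\epsilon),\qquad\nabla=2\partial_{\bar A}.
$$

Give $A$ and its derivatives charge $1$, and their conjugates charge $-1$. Every monomial in this equation has charge congruent to $1$ modulo $2q$. Call it resonant if its charge is not $1$. Its degree is then at least $2q-1$.

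A term formed from $k$ copies of $g$ has degree at most $4k+1$ and order at least $\epsilon^{2k-2}$. Resonant terms thus need $k\ge j$ and do not occur before order $\epsilon^{2j-2}$. Each derivative or factor $\nu$ costs a further power of $\epsilon$. The terms of that order can therefore be computed with $A$ constant and $\mathcal D_k^2=\ell_k$.

For this algebraic problem, evaluate

$$
\mathcal G=\langle G(V)\rangle-\frac1{2\epsilon^2}\sum_{k\ne\pm1}\ell_kV_kV_{-k}
$$

on the eliminated modes, where $\langle\cdot\rangle$ is the mean over $\chi$. It is stationary with respect to these modes. Hence $\partial\mathcal G/\partial V_{\mp1}=[g(V)]_{\pm1}$, and its derivative with respect to the cubic coefficient of $g$ is $\langle V^4\rangle/4$.

At order $\epsilon^{2j-2}$, $\mathcal G$ has degree at most $4j+2$. Up to conjugation, its monomials of nonzero charge are as follows.

- For odd $q$ there is only $V_1^{2q}$, formed from quintic terms alone.
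- For even $q$ there is $V_1^{2q+1}V_{-1}$, formed from quintic terms alone, and $V_1^{2q}$, which involves exactly one cubic term.

All three coefficients follow from the derivative formulas, evaluated at $V_{-1}=0$ and $g=-v^5$. There the recursion (13) gives

$$
V=V_1e^{i\chi}\,y\big(-\epsilon^2V_1^4e^{4i\chi}\big)+O(\epsilon^{2j}).
$$

The terms of order $\epsilon^{2j-2}$ in $V^5$ and $V^4$ are

$$
(-\epsilon^2)^{j-1}B_5(V_1e^{i\chi})^{4j+1},\qquad(-\epsilon^2)^{j-1}B_4(V_1e^{i\chi})^{4j}.
$$

The exponent $4j+1$ equals $2q-1$ for odd $q$ and $2q+1$ for even $q$. Integrating, the leading phase-dependent part of $-2\mathcal G=U+O(\epsilon^2)$ is $(-\epsilon^2)^{j-1}\Pi(|A|)\cos(2q\arg A)$, where

$$
\Pi(\varrho)=\Big(\frac\varrho2\Big)^{2q}\times
\begin{cases}2B_5/q,&q\text{ odd},\\ B_5\varrho^2-B_4,&q\text{ even}.\end{cases} \tag{A2}
$$

Substituting $A=e^{i(\nu X+\sigma)}a$ now gives

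$$
a''=\nabla U(|a|)+\sum_{k\ge1}\epsilon^kN_k[a]+(-\epsilon^2)^{j-1}\nabla\big[\Pi(|a|)\cos2q(\arg a+\nu X+\sigma)\big]+O(\epsilon^{2j-1}),
$$

where the differential polynomials $N_k$ do not depend on $\sigma$.

Expand $a=\rho+\sum_{k\ge1}\epsilon^ka^{(k)}$ and $\mu=\mu_0+\sum_{k\ge1}\epsilon^k\mu_k$. Let $\mathcal A$ be the class of smooth functions each of whose derivatives, including the zeroth, is bounded by $\rho(X)$ times a polynomial in $|X|$. At order $k$ we must solve

$$
\big(\partial_X^2-U''(\rho)\big)\operatorname{Re}a^{(k)}=\mu_k\rho+f_+,\qquad
\big(\partial_X^2-U'(\rho)/\rho\big)\operatorname{Im}a^{(k)}=f_-,
$$

where $f_\pm\in\mathcal A$ are known by induction.

The two operators annihilate $e=\rho'$ and $e=\rho$, respectively. For a right-hand side $f_0$ we take the solution

$$
e(X)\int_0^Xe(X')^{-2}\int_{-\infty}^{X'}e\,f_0\;dX''\,dX' .
$$

For $e=\rho$ it always belongs to $\mathcal A$. For $e=\rho'$ it belongs to $\mathcal A$ provided $\int_{\mathbb R}\rho'f_0=0$. This condition determines $\mu_k$, because $\int_{\mathbb R}\rho\rho'=s/2$.

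The expansion thus exists to all orders and is continuous in $(\sigma,\nu)$. It is independent of $\sigma$ below order $2j-2$, while

$$
\mu_{2j-2}(\sigma)=\text{const}+(-1)^j\,\frac2s\int_{\mathbb R}\frac{d\,\Pi(\rho)}{dX}\cos2q(\nu X+\sigma)\,dX . \tag{A3}
$$

Using $\rho^2/s$ as the variable of integration gives a Beta integral,

$$
\int_{\mathbb R}\frac{d\,\rho^{2k}}{dX}\,e^{2iq\nu X}dX=s^k\,\frac{\Gamma(k+i\tau)\Gamma(1-i\tau)}{\Gamma(k)} .
$$

Taking $k=q$ and $k=q+1$, and using (A2) and $s/4=9/40$, we find $\operatorname{osc}\mu_{2j-2}=Q$.

Now truncate at a sufficiently high order. By Taylor's theorem, the residual in (2) is an arbitrarily high power of $\epsilon$ times $(1+|X|)^C\rho(X)$. The polynomial factor is harmless for $X\le(\log\epsilon)^2$. Since $F$ has Lipschitz constant $1+O(\epsilon)$, passing to the variables $z$ and to $\Phi$ loses only a fixed power of $\epsilon$. This gives properties 1–3 of Sec. V A.

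If $\theta/\pi$ is irrational, take $\theta_0=\theta$ and $\nu=0$, and let $k$ run over all odd integers. Each order involves finitely many modes, and $\ell_k\neq0$ for $k\ne\pm1$. No term is resonant, so every $\mu_k$ is independent of $\sigma$.

## APPENDIX B: THE INTERPOLATING FLOW

We follow the finite-difference method of [17], keeping track of $q$. Complexify the four real coordinates, and let $\mu,\nu$ range over fixed bounded complex sets. Let $\mathcal B_R$ be a ball containing the neighborhoods used above.

The map $\Psi=F^{2q}$, with $\theta=\theta_0+\nu\epsilon$, is the identity at $\epsilon=0$. Each factor $F$ is within $O(|\epsilon|)$ of the isometry $R_{\theta_0}$. Hence there is $C_0$, independent of $q$, such that

$$
|\Psi-\mathrm{id}|\le|t|\quad\text{on }\mathcal B_{R+2},\qquad t=C_0q\epsilon,\quad|t|\le1 .
$$

Let $\delta_k(z)$ be the $k$th forward difference of the sequence $z,\Psi z,\Psi^2z,\dots$. For $z\in\mathcal B_{R+1}$ and $|t|\le1/k$, it is bounded by $2^{k-1}|t|$, and it vanishes to order $k$ at $t=0$. Schwarz's lemma gives

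$$
|\delta_k|\le|t|\,(2k|t|)^{k-1}.
$$

The formal vector field whose time-one map is $\Psi$ is

$$
\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\delta_k=\sum_{k\ge1}t^kY_k .
$$

Its Lie derivative is the formal logarithm of the pull-back by $\Psi$, so it annihilates the symplectic form. Thus each $Y_k$ is Hamiltonian. Each also vanishes at the origin.

Only $\delta_1,\dots,\delta_k$ contribute to $Y_k$. Cauchy's inequality on $|t|=1/(4k)$ therefore gives

$$
|Y_k|\le2(4k)^{k-1}. \tag{B1}
$$

For $|t|\le1/(8N)$, the sum $Y^{(N)}=\sum_{k\le N}t^kY_k$ is bounded by $4|t|$. Its time-one map is defined on $\mathcal B_R$, differs from $\Psi$ by at most $5|t|$, and agrees with $\Psi$ through order $t^N$. By Schwarz's lemma again,

$$
|\exp Y^{(N)}-\Psi|\le5|t|\,(8N|t|)^N. \tag{B2}
$$

Put $\hat Y=Y^{(N)}/(2q\epsilon)$. Because $q\ge4$, the harmonics $\pm2,\pm4,\pm6$ sum to zero over $2q$ steps. Hence $tY_1=2q\epsilon(\bar Y+i\nu z)$, and (B1) gives (18), uniformly in $q$ and $N$.

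Finally, $\Phi$ consists of $T/(2q\epsilon)\le C/|t|$ iterates of $\Psi$, each with Lipschitz constant $1+O(|t|)$. Summing (B2) bounds the distance between $\Phi$ and the time-$T$ map of $\hat Y$ by $C(8C_0qN\epsilon)^N$. This is at most $Cd$ when the constant in $\epsilon_*=c/(qN)$ satisfies $c\le1/(8C_0)$.
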